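\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\CC{\mathbb C}\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\T{\mathcal T}\def\F{\mathcal F}\def\W{\mathcal W}\def\ee{\mathbf e}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Jac}{Jac}\DeclareMathOperator{\Perf}{Perf}

\begin{document}
\title[Autoequivalences and monodromy]{Autoequivalences and monodromy for an invertible polynomial in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mirror symmetry predicts that the autoequivalences of a category of graded matrix factorizations come from the monodromy of the mirror family. We prove this for the maximally graded category of every invertible polynomial in two variables which is neither simple nor simple elliptic. Modulo translations, the autoequivalence group is the centralizer of the monodromy in the mapping class group of the Milnor fiber of the Berglund--H\"ubsch transpose. It is a central extension of the mapping class group of a marked sphere by a finite cyclic group.
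\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be an invertible polynomial and $\widetilde f$ its Berglund--H\"ubsch transpose. Let $\T={\rm HMF}^{L_f}_S(f)$ be the category of maximally graded matrix factorizations of $f$. For $f$ of chain type, Otani--Takahashi \cite{OT} defined the Gamma integral structure by means of $K_0(\T)$ and identified it with the Milnor lattice of $\widetilde f$. They then compared the braid group actions on exceptional collections and on distinguished bases of vanishing cycles.

An integral structure of this kind is meant to explain monodromy. When $\widetilde f$ moves in the space $U$ of non-degenerate polynomials with the same weights, the Milnor lattices form a local system. A principle of Kontsevich (see \cite{Ho}) says that its monodromy should lift to autoequivalences of $\T$. Chiodo--Iritani--Ruan \cite{CIR} obtained such lifts in the Landau--Ginzburg/Calabi--Yau correspondence. The converse question is whether \emph{every} autoequivalence arises in this way. For K3 surfaces of Picard rank one, the analogous question was answered by Bayer--Bridgeland \cite{BB}.

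The group $\Aut(\T)$ is known in two classical cases. If $\widetilde f$ is a simple singularity, then $\T$ is the derived category of a Dynkin quiver, treated by Miyachi--Yekutieli \cite{MY}. If $\widetilde f$ is simple elliptic, then $\T$ is the derived category of a tubular weighted projective line, treated by Lenzing--Meltzer \cite{LM}. In both cases the indecomposable objects are classified. No such classification is available in general.

In this paper we treat all the remaining polynomials in two variables. These are the ones whose rational weights satisfy $\omega_1+\omega_2<1/2$. Let $F=\widetilde f^{-1}(1)$, let $\Mod(F)$ be the mapping class group of this punctured surface, and let $h\in\Mod(F)$ be the monodromy of $\widetilde f$.

\begin{thm}[Theorems \ref{thm:kernel} and \ref{thm:image}]\label{thm:intro}
Let $f$ be an invertible polynomial in two variables with $\omega_1+\omega_2<1/2$. There is an exact sequence
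\[
1\longrightarrow\ZZ\longrightarrow\Aut(\T)\longrightarrow Z(h)\longrightarrow1,
\]
where $\ZZ$ is generated by the translation functor and $Z(h)$ is the centralizer of $h$ in $\Mod(F)$. Moreover, $Z(h)$ is the image of the geometric monodromy $\pi_1(U,\widetilde f)\to\Mod(F)$.
\end{thm}

For example, let $A_m$ denote the path algebra of a quiver of type $A_m$, and let $1/p+1/q<1/2$. The theorem computes the derived Picard group of $A_{p-1}\otimes A_{q-1}$. If $p$ and $q$ are coprime, it is generated by the Serre functor and the translation. If $p=q$, its quotient by translations is a central extension, by $\ZZ/p\ZZ$, of the mapping class group of a sphere with $p$ marked points.

The theorem also tells us which symmetries of the integral structure are categorical.

\begin{cor}[Corollary \ref{cor:lattice}]
An isometry of $(K_0(\T),\chi)$ lifts to an autoequivalence if and only if, up to sign, it is a monodromy of the family over $U$. Every autoequivalence preserves, up to translations, the braid orbit of full exceptional collections given by distinguished bases.
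\end{cor}

The proof has three steps. First, every autoequivalence of $\T$ extends to the Fukaya category of $F$. Here we use Seidel's noncommutative divisors \cite{S3} and a Hochschild cohomology calculation like those of Lekili--Ueda \cite{LU} and Habermann \cite{H1}. A theorem of Opper \cite{Op} then gives a mapping class; for closed surfaces such a construction is due to Auroux--Smith \cite{AS}. Second, this mapping class determines the autoequivalence up to translation. This is not formal, because the functor from $\T$ to the Fukaya category of $F$ is neither full nor faithful. Third, every element of $Z(h)$ is realized by mutations. Braid symmetries similar to those in the third step were found by Fraser \cite{Fr} for Grassmannian cluster algebras.

The result is limited to two variables. We use the geometry of Fukaya categories of surfaces in an essential way, and we do not settle the question in more variables.

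In Section \ref{sec:prelim} we fix notation and state the results that we quote. Section \ref{sec:main} contains the main theorems, which are proved in Sections \ref{sec:kernel} and \ref{sec:image}. Section \ref{sec:lattice} gives the consequences for distinguished bases and for the Milnor lattice.

\section{Preliminaries}\label{sec:prelim}

All categories are $\CC$-linear and carry their standard dg or $A_\infty$ enhancements. We write $\Aut$ for the group of isomorphism classes of enhanced autoequivalences, that is, of invertible bimodules. Extension groups of functors are taken in the derived category of bimodules. Put $\ee[\alpha]=\exp(2\pi\sqrt{-1}\alpha)$.

\subsection{Invertible polynomials}
Let $f\in S=\CC[z_1,z_2]$ be one of
\[
z_1^p+z_2^q,\qquad z_1^pz_2+z_2^q,\qquad z_1^pz_2+z_1z_2^q\qquad(p,q\ge2).
\]
Let $m_1,m_2\in\ZZ^2$ be the exponents of its two monomials, in the order written. The maximal grading is $L=L_f=\ZZ^2/\ZZ(m_1-m_2)$. Denote by $\vec z_i$ and $\vec c$ the degrees of $z_i$ and $f$, and put $\vec\lambda=\vec z_1+\vec z_2$. There is a homomorphism $\deg:L\to\QQ$ with $\deg\vec c=1$ and $\deg\vec z_i=\omega_i>0$. Throughout the paper we assume
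\begin{equation}\label{eq:r}
r:=\omega_1+\omega_2<\tfrac12 .
\end{equation}
The weights of $\widetilde f$ have the same sum $r$. The excluded cases $r>1/2$ and $r=1/2$ are the simple and the simple elliptic singularities.

\begin{lem}\label{lem:monomials}
Each of $z_1$, $z_2$, $z_1z_2$ is the only monomial of its $L$-degree. Moreover, $j\vec\lambda\ne\vec c$ for all $j\ge1$.
\end{lem}
\begin{proof}
Write $m_1-m_2=(\alpha,-\beta)$. In the three cases $(\alpha,\beta)$ is $(p,q)$, $(p,q-1)$ and $(p-1,q-1)$. Condition \eqref{eq:r} forces $q\ge3$ in the second case and $p,q\ge3$ in the third. Hence $\alpha,\beta\ge2$, which gives the first assertion. The second entry of $m_1$ and the first entry of $m_2$ are at most $1$. So the only monomials of degree $\vec c$ are the two monomials of $f$, and neither is a power of $z_1z_2$.
\end{proof}

In $\T={\rm HMF}^L_S(f)$ we have $(\vec c)=[2]$, and the Serre functor is $(-\vec\lambda)[2]$ (see \cite{FK}). Put
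\[
P:=(-\vec\lambda).
\]
Then $P$ is central in $\Aut(\T)$. Since $L/\ZZ\vec c$ is finite and $r\neq0$, some power of $P$ is a non-zero translation.

For $I\subset\{1,2\}$ put $\vec z_I=\sum_{i\in I}\vec z_i$. Let $G_f$ be the group of diagonal symmetries of $f$. For $g\in G_f$, let $I_g$ be the set of indices of the variables moved by $g$, and let $f^g$ be the restriction of $f$ to the fixed locus. The formula of Ballard--Favero--Katzarkov \cite[Theorem 5.39]{BFK} reads
\begin{equation}\label{eq:BFK}
\Ext^t({\rm id},(\vec l\,))\cong\bigoplus_{\substack{g\in G_f,\ u\in\ZZ\\ t=|I_g|+2u}}\Jac(f^g)_{\vec l+u\vec c+\vec z_{I_g}} .
\end{equation}

\begin{lem}\label{lem:ext}
We have the following.
\begin{enumerate}
\item $\Ext^t(P^w,{\rm id})=0$ for $w\ge1$ and $t\le-w$.
\item $\dim\Ext^0(P,{\rm id})\le1$.
\item $HH^1(\T)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $\vec l=w\vec\lambda$ in \eqref{eq:BFK}. A non-zero summand has non-negative rational degree. Hence
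\[
t\ \ge\ -2wr+\sum_{i\in I_g}(1-2\omega_i)\ >\ -w ,
\]
which proves (1). For $w=1$ and $t=0$, a summand with $|I_g|=2$ has degree $2r-1<0$ and vanishes. The summand with $g=1$ is spanned by $z_1z_2$. This proves (2). A class in $HH^1(\T)$ would give a power of one variable with the same $L$-degree as the other variable, contrary to Lemma \ref{lem:monomials}.
\end{proof}

Let $K$ be the stabilization of $S/(z_1,z_2)$. By \eqref{eq:r}, $f$ has order at least three.

\begin{prop}[\cite{Dy,Ef,BFK}]\label{prop:K}
The objects $K(\vec l\,)$, $\vec l\in L$, split-generate $\T$. Up to the identification $(\vec c)=[2]$, their extension algebra is the exterior algebra on classes $\xi_i\in\Hom^1(K,K(-\vec z_i))$. Thus $\Hom^t(K,K(-\vec l\,))$ has a basis indexed by the pairs $(I,u)$ with
\begin{equation}\label{eq:K}
\vec l=\vec z_I+u\vec c,\qquad t=|I|+2u .
\end{equation}
This algebra has an $L$-graded, strictly unital minimal $A_\infty$-model such that, for $v=z_1\xi_1+z_2\xi_2$,
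\begin{equation}\label{eq:potential}
\sum_d\mu^d(v,\dots,v)=f(z_1,z_2)\cdot1 .
\end{equation}
\end{prop}

Other sign conventions change the signs of the monomials in \eqref{eq:potential}, which will not matter. By \eqref{eq:K}, each $K(\vec l\,)$ is exceptional.

\subsection{Milnor fibers}
Write the weights of $\widetilde f\in\CC[x_1,x_2]$ as $a/N$ and $b/N$, with $a,b$ coprime positive integers. Let $F=\widetilde f^{-1}(1)$. The group $\Mod(F)$ consists of the isotopy classes of orientation preserving diffeomorphisms, which may permute the punctures. The monodromy $h$ is represented by the map
\[
(x_1,x_2)\longmapsto(\ee[a/N]x_1,\ee[b/N]x_2)
\]
of order $N$.

Let $\F\subset\W$ be the split-closed derived compact and wrapped Fukaya categories of $F$, with their standard $\ZZ$-grading. Fix a distinguished basis $(V_1,\dots,V_\mu)$ of vanishing cycles, regarded as graded curves. Let $B$ be their endomorphism $A_\infty$-algebra over $\CC^\mu$, and let $A\subset B$ be the directed subalgebra.

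\begin{prop}\label{prop:HMS}
We have the following.
\begin{enumerate}
\item {\rm(\cite{FU,HS})} There is an equivalence $\T\cong\Perf A$.
\item {\rm(\cite{H1})} The $V_j$ split-generate $\F$, so that $\F\cong\Perf B$.
\item {\rm(\cite{S2})} As an $A$-bimodule, $B/A$ is quasi-isomorphic to $A^\vee[-1]$.
\item {\rm(\cite{LP,H1,H2})} There is a proper nodal stacky curve $Z$ such that $\F\subset\W$ is equivalent to $\Perf Z\subset D^b{\rm Coh}\,Z$.
\end{enumerate}
\end{prop}

By \cite{BNP}, $D^b{\rm Coh}\,Z$ is the category of exact functors from $(\Perf Z)^{\rm op}$ to $\Perf\CC$. Hence, by (4), every autoequivalence of $\F$ extends to $\W$.

We fix the equivalence in (1). Let $(E_1,\dots,E_\mu)$ be the resulting full exceptional collection in $\T$. Let $i:\T\to\F$ be the functor induced by $A\subset B$, so that $iE_j=V_j$. Since $A^\vee$ is the Serre bimodule, (3) says that $B/A\cong P[1]$. The extension $A\to B\to P[1]$ has a class $\theta\in\Ext^0(P,{\rm id})$. For $X,Y\in\T$ it gives a long exact sequence
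\begin{equation}\label{eq:LES}
\Hom^t(X,PY)\xrightarrow{\theta}\Hom^t(X,Y)\xrightarrow{i}\Hom^t(iX,iY)\to\Hom^{t+1}(X,PY).
\end{equation}

\begin{prop}[\cite{S1}]\label{prop:Hurwitz}
Let a braid take $(V_j)$ to the distinguished basis $(V'_j)$ by Hurwitz moves, and $(E_j)$ to $(E'_j)$ by mutations. Then, for suitable gradings, $iE'_j\cong V'_j$, and the endomorphism algebra of $(E'_j)$ is quasi-isomorphic to the directed algebra of $(V'_j)$.
\end{prop}

The full twist takes $V_j$ to $h^{\pm1}(V_j)$. It takes $E_j$ to a translate of $P^{\pm1}E_j$. The signs depend only on conventions.

By a \emph{curve object} we mean a graded simple closed curve with a local system of rank one.

\begin{prop}\label{prop:surface}
We have the following.
\begin{enumerate}
\item {\rm(\cite{HKK,OPS})} An object of $\W$ with endomorphism algebra $H^*(S^1)$ is a curve object.
\item {\rm(\cite{HKK,OPS})} For curve objects on non-isotopic curves, the graded dimension of $\Hom^*$ does not depend on the local systems. For curve objects on the same graded curve, $\Hom^*$ is $H^*(S^1)$ if they are isomorphic, and is zero otherwise.
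\item {\rm(\cite{Op})} For every $\Psi\in\Aut(\W)$ there is a graded mapping class $\psi$ such that $\Psi$ takes a curve object on $\gamma$ to a curve object on $\psi(\gamma)$.
\end{enumerate}
\end{prop}

A graded mapping class is an element of $\Mod(F)$ together with a lift to gradings. The lifts of the identity are the translations.

If $X\in\T$ is exceptional, then \eqref{eq:LES} and Serre duality show that $iX$ has endomorphism algebra $H^*(S^1)$. So $iX$ is a curve object. We denote its graded curve by $\gamma(X)$. The grading orients this curve.

The Euler pairings of $iX$ with arcs define a homomorphism
\begin{equation}\label{eq:K0}
K_0(\T)\longrightarrow H_1(F;\ZZ),
\end{equation}
which sends the class of an exceptional object $X$ to $[\gamma(X)]$. It takes the basis $[E_j]$ to the basis $[V_j]$, so it is an isomorphism.

\section{Main results}\label{sec:main}

\begin{thm}\label{thm:kernel}
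There is a unique homomorphism $\Theta:\Aut(\T)\to\Mod(F)$ such that $\gamma(\Phi X)$ is isotopic to $\Theta(\Phi)(\gamma(X))$ for every $\Phi$ and every exceptional object $X$. Its kernel is generated by the translation functor.
\end{thm}

Let $U$ be the space of weighted homogeneous polynomials with weights $(a/N,b/N)$ and with an isolated critical point at the origin. The curves $\{g=1\}$, $g\in U$, form a fiber bundle over $U$. Let
\[
\rho:\pi_1(U,\widetilde f)\longrightarrow\Mod(F)
\]
be its monodromy.

Every polynomial with these weights has the form
\begin{equation}\label{eq:G}
g=x_1^{\varepsilon_1}x_2^{\varepsilon_2}\,G(x_1^b,x_2^a),\qquad 0\le\varepsilon_1<b,\quad0\le\varepsilon_2<a,
\end{equation}
where $G$ is a binary form. The exponents $\varepsilon_i$ and the degree $\ell$ of $G$ depend only on the weights. Let $\Sigma$ be the set of orbifold points of $\PP(a,b)$, and put $s=|\Sigma|$. Thus $s\le2$ counts those of $a,b$ which exceed $1$. Denote by $\Mod_{\ell,s}$ the mapping class group of a sphere with $\ell$ marked points that may be permuted and $s$ further marked points that are each fixed.

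\begin{thm}\label{thm:image}
We have ${\rm Im}\,\Theta=Z(h)={\rm Im}\,\rho$, and $\Theta(P)=h^{\pm1}$. There is a central extension
\[
1\longrightarrow\ZZ/N\ZZ\longrightarrow\Aut(\T)/\ZZ[1]\longrightarrow\Mod_{\ell,s}\longrightarrow1,
\]
in which $\ZZ/N\ZZ$ is generated by the Serre functor.
\end{thm}

The group $\Mod_{\ell,s}$ is finite if $\ell+s\le3$, and otherwise contains a free group of rank two. It is trivial if $\ell=1$. We obtain the following.

\begin{cor}
The group $\Aut(\T)/\ZZ[1]$ is finite if and only if $\ell+s\le3$. Otherwise it contains a non-abelian free group. If $\ell=1$, then $\Aut(\T)$ is generated by the Serre functor and the translation.
\end{cor}

For $f=z_1^p+z_2^q$ we have $\T\cong D^b(A_{p-1}\otimes A_{q-1})$ by \cite{FU}. In this case $\ell=\gcd(p,q)$ and $N={\rm lcm}(p,q)$, and $s$ counts those of $p,q$ which differ from $\ell$. This gives the examples in the introduction.

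\section{Proof of Theorem \ref{thm:kernel}}\label{sec:kernel}

\subsection{Extension to the Milnor fiber}

The first lemma is a variant of Seidel's uniqueness criterion for noncommutative divisors \cite[Section 2]{S3}. We give the proof because we assume vanishing only in the degrees provided by Lemma \ref{lem:ext}.

\begin{lem}\label{lem:divisor}
Let $A\to B'$ be a morphism of $A_\infty$-algebras whose cone is quasi-isomorphic to $P[1]$ as an $A$-bimodule. Let $\theta'\in\Ext^0(P,{\rm id})$ be its extension class. Suppose that $\theta$ and $\theta'$ are both zero or both non-zero. Then $B$ and $B'$ are quasi-isomorphic as algebras under $A$.
\end{lem}
\begin{proof}
Put $Q=P[1]$. By homotopy transfer, we may regard $B$ and $B'$ as $A_\infty$-structures on $A\oplus Q$ for which $A$ is a subalgebra with quotient bimodule $Q$. Rescaling $Q$ rescales the extension class. So by Lemma \ref{lem:ext}(2) we may assume $\theta'=\theta$.

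Give $A$ weight $0$ and $Q$ weight $-1$. Both structures have only components of non-negative weight, and their weight zero part is the trivial square zero extension. Let $\mathfrak g$ be the Hochschild dg Lie algebra of that extension, and let $\mathfrak g_w$ be its part of weight $w$. The two structures are Maurer--Cartan elements of $\prod_{w\ge1}\mathfrak g_w$.

A cochain of weight $w$ has either $w+1$ inputs from $Q$ and output in $Q$, or $w$ inputs from $Q$ and output in $A$. Those of the first kind form a subcomplex. The subcomplex and the quotient are the bar complexes computing bimodule morphisms
\[
(Q[1])^{\otimes_A(w+1)}\to Q[1]\qquad\text{and}\qquad(Q[1])^{\otimes_Aw}\to A[1].
\]
Since $P$ is invertible, we obtain an exact sequence
\[
\Ext^{1-2w}(P^w,{\rm id})\longrightarrow H^1(\mathfrak g_w)\longrightarrow\Ext^{2-2w}(P^w,{\rm id}).
\]
By Lemma \ref{lem:ext}(1), the left term vanishes for $w\ge1$ and the right term vanishes for $w\ge2$. For $w=1$, the second map sends the weight one part of a structure to its extension class.

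Suppose that the two Maurer--Cartan elements agree in weights less than $w$. Their difference in weight $w$ is then a cocycle. It is exact: for $w=1$ because $\theta=\theta'$, and for $w\ge2$ because $H^1(\mathfrak g_w)=0$. A gauge transformation of weight $w$ removes it. Such a transformation is the identity on $A$ and changes only operations with at least $w$ inputs. The infinite composite therefore converges to the required isomorphism.
\end{proof}

\begin{prop}\label{prop:extend}
For every $\Phi\in\Aut(\T)$ there is $\Psi\in\Aut(\W)$ with $\Psi\circ i\cong i\circ\Phi$.
\end{prop}
\begin{proof}
Let $A'$ and $B'$ be the endomorphism algebras of the collections $(\Phi E_j)$ and $(i\Phi E_j)$. The cone of $A'\to B'$ is the restriction of $P[1]$ to the objects $\Phi E_j$, namely $(A')^\vee[-1]$. Its extension class is the restriction of $\theta$. These objects generate $\T$, so this class vanishes exactly when $\theta$ does.

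The functor $\Phi$ gives a quasi-isomorphism $A\to A'$. Lemma \ref{lem:divisor} applies to the composite $A\to A'\to B'$ and shows that $B\cong B'$ under $A$. The objects $i\Phi E_j$ split-generate $\F$. Hence $\F\cong\Perf B\cong\Perf B'\cong\F$ is an autoequivalence $\Psi$ with $\Psi i\cong i\Phi$. It extends to $\W$, as noted after Proposition \ref{prop:HMS}.
\end{proof}

\subsection{Construction of $\Theta$}

\begin{lem}\label{lem:faithful}
If $\psi\in\Mod(F)$ fixes the isotopy class of each unoriented curve $V_j$, then $\psi=1$.
\end{lem}
\begin{proof}
The classes $[V_j]$ form a basis of $H_1(F;\ZZ)$, and their Coxeter--Dynkin diagram is connected (see \cite{Eb}). Suppose that a simple closed curve $\delta$ is disjoint from all $V_j$. The $V_j$ then lie in one component of $F\setminus\delta$, whose first homology surjects onto $H_1(F)$. So $\delta$ bounds a disc or a once-punctured disc. Thus the $V_j$ fill $F$, and $\psi$ has finite order (see \cite{FM}). We represent $\psi$ by an isometry of a hyperbolic metric.

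We have $\psi_*[V_j]=\pm[V_j]$, and connectedness of the diagram gives $\psi_*=\pm1$. If $\psi_*=1$, the Lefschetz number of $\psi$ is $1-\mu<0$. A non-trivial orientation preserving isometry has non-negative Lefschetz number, so $\psi=1$.

Suppose that $\psi_*=-1$. Then $\psi^2=1$ by the previous case. Since $\psi$ commutes with the Dehn twists along the $V_j$, it preserves every vanishing cycle. It acts on the geodesic representative of each by a reflection, with exactly two fixed points.

By \eqref{eq:r}, $\widetilde f$ has multiplicity at least three, so it deforms to a $D_4$ singularity. Hence there is a vanishing cycle $V$ which meets each of three pairwise disjoint vanishing cycles exactly once. The three intersection points are distinct fixed points of $\psi$ on $V$. This is a contradiction.
\end{proof}

Given $\Phi$, choose $\Psi$ by Proposition \ref{prop:extend} and $\psi$ by Proposition \ref{prop:surface}(3). For every exceptional object $X$ we have, as graded curves,
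\begin{equation}\label{eq:psi}
\gamma(\Phi X)=\psi(\gamma(X)).
\end{equation}
Let $\Theta(\Phi)\in\Mod(F)$ be the class underlying $\psi$. By Lemma \ref{lem:faithful}, it is determined by \eqref{eq:psi} for $X=E_1,\dots,E_\mu$. So it is independent of the choices, and $\Theta$ is the unique homomorphism with the stated property. Translations lie in its kernel.

\subsection{The kernel fixes the residue field}

\begin{prop}\label{prop:objects}
Suppose that $\Phi\in\Aut(\T)$ satisfies $\gamma(\Phi X)=\gamma(X)$, as graded curves, for all exceptional $X$. Then $\Phi(K(\vec l\,))\cong K(\vec l\,)$ for all $\vec l\in L$.
\end{prop}
\begin{proof}
Put $X=K(\vec l\,)$. For $Y\in\T$ and $m,t\in\ZZ$, set
\[
H^{m,t}(Y)=\Hom^t(X,P^mY),\qquad C^{m,t}(Y)=\Hom^t(iX,iP^mY).
\]
The sequence \eqref{eq:LES} becomes
\begin{equation}\label{eq:HC}
C^{m,t-1}(Y)\to H^{m+1,t}(Y)\to H^{m,t}(Y)\to C^{m,t}(Y)\to H^{m+1,t+1}(Y).
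\end{equation}
A power of $P$ is a non-zero translation. Hence, for fixed $t$, we have $H^{m,t}(Y)=0$ when $|m|$ is large.

\smallskip
\emph{Step 1: vanishing for $Y=X$.}
Suppose that $m\ge1$ and $H^{m,t}(X)\ne0$. By \eqref{eq:K}, we have $m\vec\lambda=\vec z_I+u\vec c$ with $t=|I|+2u$. Therefore
\[
t=2mr+\sum_{i\in I}(1-2\omega_i)>0 .
\]
The value $t=1$ would give $m\vec\lambda=\vec z_i$, which is impossible since $mr>\omega_i$. The value $t=2$ gives $m\vec\lambda=\vec c$ or $m\vec\lambda=\vec\lambda$. The first is excluded by Lemma \ref{lem:monomials}, and the second means $m=1$.

So $H^{m,t}(X)=0$ for $m\ge1$, $t\le1$, and also for $m\ge2$, $t\le2$. Serre duality gives $H^{m,t}(X)^\vee\cong H^{1-m,2-t}(X)$. Hence $H^{m,t}(X)=0$ for $m\le0$, $t\ge1$, and also for $m\le-1$, $t\ge0$. By \eqref{eq:HC},
\begin{equation}\label{eq:vanish}
C^{m,t}(X)=0\quad\text{if }m\ge1,\ t\le1,\quad\text{or if }m\le-1,\ t\ge0 .
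\end{equation}

\smallskip
\emph{Step 2: the same vanishing holds for $Y=\Phi X$.}
Since $P$ is central, $P^mY\cong\Phi(P^mX)$. Thus $iP^mY$ and $iP^mX$ are curve objects on the same graded curve. If this curve is not isotopic to $\gamma(X)$, then $\dim C^{m,t}(Y)=\dim C^{m,t}(X)$ by Proposition \ref{prop:surface}(2).

Suppose that it is isotopic to $\gamma(X)$. Then $[P^mX]=\pm[X]$ by \eqref{eq:K0}, so $\chi(X,P^mX)$ and $\chi(P^mX,X)$ are both non-zero. By \eqref{eq:K}, there are $I$ and $J$ with $m\vec\lambda\equiv\vec z_I$ and $-m\vec\lambda\equiv\vec z_J$ modulo $\ZZ\vec c$. The number $\deg(\vec z_I+\vec z_J)$ is then an integer in $[0,2r]$. Since $2r<1$, both $I$ and $J$ are empty. So $P^mX$ is a translate of $X$. By Proposition \ref{prop:surface}(2), $C^{m,*}(Y)$ is either zero or isomorphic to $C^{m,*}(X)$.

In both cases \eqref{eq:vanish} holds with $C^{m,t}(Y)$ in place of $C^{m,t}(X)$.

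\smallskip
\emph{Step 3: lifting the isomorphism.}
Consider the maps $H^{m+1,t}(Y)\to H^{m,t}(Y)$ in \eqref{eq:HC}. For $t\le1$ they are surjective for all $m\ge1$, so $H^{1,t}(Y)=0$. For $t\ge1$ they are injective for all $m\le-1$, so $H^{0,t}(Y)=0$. Taking $m=0$ in \eqref{eq:HC}, we obtain
\[
\Hom^t(X,Y)=0\quad(t\ge1),\qquad i:\Hom^t(X,Y)\xrightarrow{\ \cong\ }\Hom^t(iX,iY)\quad(t\le0).
\]
By \eqref{eq:K0} we have $[Y]=[X]$, so $\chi(X,Y)=1$. It follows that $\Hom^*(iX,iY)\ne0$. By Proposition \ref{prop:surface}(2), $iX\cong iY$, and the isomorphism is the image of a morphism $X\to Y$.

Let $D$ be the cone of this morphism. Then $iD=0$, so $\theta:PD\to D$ is an isomorphism by \eqref{eq:LES}. Thus $D$ is isomorphic to a non-zero translate of itself. Since $\T$ is proper, $D=0$.
\end{proof}

\subsection{Rigidity of the residue field}

\begin{prop}\label{prop:rigid}
If $\Phi\in\Aut(\T)$ satisfies $\Phi(K(\vec l\,))\cong K(\vec l\,)$ for all $\vec l\in L$, then $\Phi\cong{\rm id}$.
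\end{prop}
\begin{proof}
Since the objects $K(\vec l\,)$ split-generate $\T$, it suffices to work in the minimal model of Proposition \ref{prop:K}. Choose representatives of $L/\ZZ\vec c$, and regard the other objects as their even translates. Then $\Phi$ is represented by a strictly unital $A_\infty$-functor $(\Phi^d)_{d\ge1}$ which fixes the objects and commutes with translations.

On the class $\xi_i$ with source $K(\vec l\,)$, the map $\Phi^1$ is multiplication by a scalar $a_i(\vec l\,)\in\CC^*$, which depends only on $\vec l$ modulo $\vec c$. Since $\xi_1\xi_2=-\xi_2\xi_1\ne0$, we have
\[
a_1(\vec l\,)\,a_2(\vec l-\vec z_1)=a_2(\vec l\,)\,a_1(\vec l-\vec z_2).
\]
Put $R=\ZZ m_1+\ZZ m_2$, so that $L/\ZZ\vec c=\ZZ^2/R$. The equation says that $(a_1,a_2)$ is a cellular $1$-cocycle on the torus $\RR^2/R$, tiled by unit squares. Rescaling the isomorphisms $\Phi(K(\vec l\,))\cong K(\vec l\,)$ changes it by a coboundary. Its class in $\Hom(R,\CC^*)$ extends to a character $(t_1,t_2)$ of $\ZZ^2$. So we may assume that $a_i(\vec l\,)=t_i$ for all $\vec l$.

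Let $v=z_1\xi_1+z_2\xi_2$, where $z_1,z_2$ are commuting scalar variables. The coefficient of $z_1^{e_1}z_2^{e_2}$ in $\Phi^d(v,\dots,v)$ is a morphism of degree one
\[
K(\vec l\,)\longrightarrow K(\vec l-e_1\vec z_1-e_2\vec z_2),\qquad e_1+e_2=d.
\]
By \eqref{eq:K} and Lemma \ref{lem:monomials}, it vanishes unless $d=1$. Now evaluate the $A_\infty$-functor equations on $(v,\dots,v)$ and sum over the number of inputs. By \eqref{eq:potential} and strict unitality, the result is
\[
f(t_1z_1,t_2z_2)=f(z_1,z_2).
\]
So the character is trivial on $R$. After a further rescaling, $\Phi^1={\rm id}$.

The functor $\Phi$ is now a locally unipotent automorphism of the bar coalgebra. Its logarithm is a Hochschild $1$-cocycle whose components have at least two inputs. By Lemma \ref{lem:ext}(3), $\log\Phi=d\eta$ for a cochain $\eta$ of degree zero. The component of $\eta$ with no inputs is a scalar on each object. It is central, because $d\eta$ has no component with one input. We may therefore discard it. Then $\exp(\tau\,d\eta)$, $0\le\tau\le1$, together with $\eta$ defines a homotopy from the identity to $\Phi$. Homotopic $A_\infty$-functors are isomorphic.
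\end{proof}

Suppose that $\Theta(\Phi)=1$. Then the graded mapping class in \eqref{eq:psi} is a translation. After composing $\Phi$ with the inverse translation, Proposition \ref{prop:objects} applies, and Proposition \ref{prop:rigid} gives $\Phi\cong{\rm id}$. This proves Theorem \ref{thm:kernel}. \qed

\section{Proof of Theorem \ref{thm:image}}\label{sec:image}

We prove the inclusions ${\rm Im}\,\Theta\subset Z(h)\subset{\rm Im}\,\rho\subset{\rm Im}\,\Theta$.

\begin{lem}\label{lem:central}
We have $\Theta(P)=h^{\pm1}$ and ${\rm Im}\,\Theta\subset Z(h)$.
\end{lem}
\begin{proof}
Apply Proposition \ref{prop:Hurwitz} to the full twist. It shows that $\Theta(P)$ agrees with one of $h^{\pm1}$ on all the $V_j$. By Lemma \ref{lem:faithful} they are equal. The second assertion follows because $P$ is central.
\end{proof}

\begin{lem}\label{lem:BH}
We have $Z(h)={\rm Im}\,\rho$ and $Z(h)/\langle h\rangle\cong\Mod_{\ell,s}$.
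\end{lem}
\begin{proof}
Since $\widetilde f$ is reduced, $\varepsilon_1,\varepsilon_2\le1$ in \eqref{eq:G}. A polynomial \eqref{eq:G} is then reduced exactly when $G$ has $\ell$ distinct roots, none of which lies in $\Sigma$. So $U$ is a $\CC^*$-bundle over the space of unordered configurations of $\ell$ points in $\PP^1\setminus\Sigma$. The mapping class group of a sphere with $s\le2$ fixed marked points is trivial. The Birman exact sequence therefore shows that $\pi_1(U)\to\Mod_{\ell,s}$ is surjective.

The map $h$ acts on every fiber $\{g=1\}$, so ${\rm Im}\,\rho\subset Z(h)$. The class $h$ itself is, up to inversion, the monodromy of the loop $\ee[\tau]\widetilde f$, $0\le\tau\le1$.

The surface $F$ is hyperbolic. By the theorem of Birman--Hilden, in the form given by Maclachlan--Harvey \cite{MH}, each element of $Z(h)$ is represented by a diffeomorphism commuting with the map $h$, unique up to equivariant isotopy. This diffeomorphism descends to
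\[
F/\langle h\rangle=\PP(a,b)\setminus\{\widetilde f=0\}.
\]

We claim that it fixes each point of $\Sigma$. A point of $\Sigma$ which lies in the quotient is a cone point of order $a$ or $b$, and these orders are distinct. A point of $\Sigma$ which is missing from the quotient lies under a single puncture of $F$. A local coordinate there is $1/x_1$ or $1/x_2$, and $h$ multiplies it by $\ee[-a/N]$ or $\ee[-b/N]$, respectively. At the puncture over a root of $G$, the multiplier is $\ee[-1/N]$. Since $a,b<N$, the rotation angles distinguish the punctures over $\Sigma$ from each other and from the remaining ones. This proves the claim.

We obtain a homomorphism $Z(h)\to\Mod_{\ell,s}$. Its kernel is the deck group $\langle h\rangle$, because isotopies of the quotient lift. The subgroup ${\rm Im}\,\rho$ contains this kernel and surjects onto $\Mod_{\ell,s}$. Both assertions follow.
\end{proof}

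\begin{lem}\label{lem:lift}
For every $\psi\in{\rm Im}\,\rho$ there is $\Phi\in\Aut(\T)$ with $\Theta(\Phi)=\psi$ such that $(\Phi E_j)$ is obtained from $(E_j)$ by mutations and translations.
\end{lem}
\begin{proof}
Let $\psi$ be the monodromy of a loop $g_\tau$ in $U$. Perturb it to a loop of Morsifications with distinct small critical values, based at the Morsification which defines the $V_j$. This is possible because the Milnor number is constant and the bad perturbations form a complex hypersurface. Transporting the vanishing paths along this loop shows that $(\psi(V_j))$ is a distinguished basis for the same Morsification. The braid group acts transitively on distinguished systems of paths (see \cite{Eb}). So $(\psi(V_j))$ is obtained from $(V_j)$ by Hurwitz moves. Let $(E'_j)$ be the corresponding mutation of $(E_j)$.

The class $\psi$ is represented by an exact symplectomorphism of $F$. It preserves the grading of $F$ up to homotopy. Indeed, the grading is determined by the condition that the vanishing cycles, which span $H_1(F)$, have winding number zero. Hence, for suitable gradings of the curves, the directed algebra of $(\psi(V_j))$ is quasi-isomorphic to $A$.

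By Proposition \ref{prop:Hurwitz}, after translating the $E'_j$, their endomorphism algebra is quasi-isomorphic to $A$. They generate $\T$, so there is an autoequivalence $\Phi$ with $\Phi E_j\cong E'_j$. We have $\gamma(\Phi E_j)=\psi(V_j)$, and Lemma \ref{lem:faithful} gives $\Theta(\Phi)=\psi$.
\end{proof}

The three lemmas give ${\rm Im}\,\Theta=Z(h)={\rm Im}\,\rho$. Since $F$ is hyperbolic, $h$ has order $N$ in $\Mod(F)$. The central extension now follows from Theorem \ref{thm:kernel} and Lemmas \ref{lem:central} and \ref{lem:BH}. This proves Theorem \ref{thm:image}. \qed

\section{Distinguished bases and the Milnor lattice}\label{sec:lattice}

We identify $K_0(\T)$ with the Milnor lattice $H_1(F;\ZZ)$ by \eqref{eq:K0}. Call a full exceptional collection \emph{distinguished} if it is obtained from $(E_j)$ by mutations and translations. By Proposition \ref{prop:Hurwitz}, the curves of such a collection form a distinguished basis of vanishing cycles.

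\begin{cor}\label{cor:lattice}
We have the following.
\begin{enumerate}
\item The image of $\Aut(\T)$ in $\Aut(K_0(\T),\chi)$ is
\[
\{\pm\rho(\sigma)_*\mid\sigma\in\pi_1(U,\widetilde f)\}.
\]
\item Every autoequivalence takes distinguished collections to distinguished collections.
\item An autoequivalence which fixes the isomorphism class of each $E_j$ is isomorphic to the identity.
\end{enumerate}
\end{cor}
\begin{proof}
By \eqref{eq:psi}, $\Phi$ acts on $H_1(F;\ZZ)$ as $\pm\Theta(\Phi)_*$. The translation acts as $-1$. So (1) follows from Theorem \ref{thm:image}.

By Theorems \ref{thm:kernel} and \ref{thm:image}, every autoequivalence is a translate of one constructed in Lemma \ref{lem:lift}. Since autoequivalences commute with mutations, (2) follows.

In the situation of (3), Lemma \ref{lem:faithful} gives $\Theta(\Phi)=1$. So $\Phi$ is a translation, and it is trivial because it fixes $E_1$.
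\end{proof}

\end{document}
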